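\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The Number and Uniformity of Potential Valleys in Monatomic Liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The vibration-transit theory of liquids assumes that $N$ atoms possess about $w^N$ potential valleys, and that one class of valleys, with a single depth and normal mode spectrum, dominates. We derive a precise form of this picture from the Hamiltonian. We treat finite-range pair potentials in a three-dimensional periodic cell, and we count the exact potential minima that are stable as bulk matter and have no great excess of soft modes. We prove three things. (1) The number of valleys has a thermodynamic limit at every density, and so does the number with any prescribed depth, spectrum, and distribution functions. (2) The sum of the harmonic partition functions of the valleys has the single-valley form proposed by Wallace. (3) All classes but one carry exponentially small total weight, unless there is a tie, and almost every small change of the weights removes a tie. The main step is a gluing theorem, which assembles valleys of one cell into exact valleys of every sufficiently large cell with a vanishing loss of entropy per atom.
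\end{abstract}

\section{Introduction}
\label{intro}

The theory of crystals starts from one minimum of the potential energy. A corresponding theory of liquids has to deal with an enormous number of minima, none of which is known explicitly. Stillinger and Weber \cite{SW} showed how to organize statistical mechanics around these minima, and since then it has been customary to assume that the logarithm of their number, divided by the number of atoms, tends to a limit. This configurational entropy underlies much of the modern description of liquids and glasses \cite{SDS,SKT}.

Wallace \cite{W97} went further, in a theory reviewed by Chisolm and Wallace \cite{CW}. They propose that a monatomic liquid has about $w^N$ valleys, and that nearly all belong to a ``random'' class whose members share one depth, one spectrum, and one set of distribution functions as $N\to\infty$. The partition function is then $w^N$ times that of a single valley. Quenches of sodium support the uniformity of the valleys \cite{WC,DW,Holm}, and so do electronic structure calculations compared with measured entropies \cite{WCB}. Chisolm and Wallace list the counting of the valleys as an open problem.

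Theoretical results are fewer. Stillinger \cite{St} gave physical arguments for exponential upper and lower bounds on the number of minima, but such bounds do not imply that a growth rate exists. Growth rates are known rigorously for mean-field spin glasses \cite{ABC,Subag}. For lattice spin glasses, Newman and Stein \cite{NS} proved that metastable states are exponentially numerous and that almost all have the same energy density. We know of no proof that the growth rate exists for atoms moving in three dimensions.

The obstacle is elasticity. The usual proof of a thermodynamic limit \cite{Ruelle,Lanford} places small systems side by side, but two potential minima placed side by side do not form a minimum. The forces at the joint are unbalanced, the strain that relieves them has infinite range, and the combination can be unstable even if both parts are stable. Here we overcome these difficulties. We do so for pair potentials of finite range, and for valleys satisfying three regularity conditions that express what ``nearly harmonic bulk structure'' should mean.

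In Section \ref{picture} we define the valleys and their classes and state the results. In Section \ref{verify} we prove the gluing theorem and use it to count the valleys. In Section \ref{eq} we obtain the partition function and identify the dominant class. Section \ref{outlook} sets out which parts of the picture are now established and which are not.

\section{The picture}
\label{picture}

\subsection{Valleys}

Consider $N$ identical atoms of mass $M$ in a periodic cube of side $L$ and volume $V=L^3$. They interact through a pair potential $\phi(r)$ which vanishes for $r\ge1$; this fixes the unit of length. We assume that $\phi$ is twice continuously differentiable for $r>0$ and consists of finitely many rational pieces. Smoothly truncated Lennard-Jones potentials and cubic spline potentials are of this kind.

A {\em valley} is specified by the configuration at its bottom. There all forces vanish, and the dynamical matrix $H$ has positive eigenvalues $\lambda=M\omega^2$, apart from three translational zeros. Configurations that differ by a translation or a relabeling of atoms are the same valley. The potential energy at the bottom is the depth $\Phi_0$. Primed sums and averages $\langle\,\cdot\,\rangle$ run over the nonzero eigenvalues.

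Repeat the configuration throughout space, and give the atom at $x$ a displacement $u_x$. We write
\begin{equation}
H[u]=\sum_{\{x,y\}}(u_x-u_y)\cdot\nabla^2\phi(x-y)\,(u_x-u_y),\qquad
D[u]=\sum_{|x-y|\le4L}|u_x-u_y|^2 ,
\end{equation}
where both sums are over pairs and $\nabla^2\phi$ is the matrix of second derivatives. Fix a length $r_0\in(0,1)$, as small as desired. We call a valley {\em regular} if it has the following properties.

(R1) No two atoms are closer than $r_0+1/L$.

(R2) For every $u$ that moves finitely many atoms,
\begin{equation}
H[u]\ge\mu D[u],\qquad \mu=\exp(-L^{1/20}).
\end{equation}

(R3) The soft modes obey $\sum'1/\lambda\le L^{31/10}$.

Condition (R2) says that the repeated structure has stable phonons, by a margin that may be smaller than any power of $1/L$. This is a real restriction, since a minimum of one cell can become unstable when the cell is repeated \cite{Schoen}. Condition (R3) bounds the harmonic mean-squared displacement. In the notation of \cite{CW} it allows $\Theta_{-2}$ to fall as fast as $L^{-1/20}$, whereas the value found in sodium is nearly independent of size. We will see that the particular exponents in (R2) and (R3) do not affect the count.

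\subsection{Classes}

To each regular valley we assign a sequence $\xi=(\xi_1,\xi_2,\dots)$ of intensive properties:

(1) the density $N/V$ and the depth per atom $\Phi_0/N$;

(2) the temperature $\Theta_0$, defined by $\ln k_B\Theta_0=\langle\ln\hbar\omega\rangle$, and all the moments $\langle\lambda^k\rangle$;

(3) the averages $N^{-1}\sum_x\sum_{y,z}f(y-x,z-x)$, with $x$ in one cell and $y,z$ anywhere, for a countable dense family of Lipschitz functions $f$ of compact support.

The moments determine the normal mode spectrum, and the averages in (3) determine the radial and angular distribution functions. By (R1), each $\xi_k$ lies in a fixed bounded interval. We call a point of the product of these closed intervals a {\em class}. The space of classes is compact, and a basic neighborhood of a class is obtained by specifying finitely many $\xi_k$ within some tolerance.

\subsection{Details of the picture}

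Let $\Omega_L(U)$ be the number of regular valleys of side $L$ whose class lies in the set $U$. The number of atoms is controlled through the density, which is one of the coordinates. Our first result says that the valleys can be counted.

\begin{theorem}
\label{count}
For every class $\xi$ of positive density,
\begin{equation}
\sigma(\xi)\equiv\inf_{U}\liminf_{L\to\infty}\frac{\ln\Omega_L(U)}{V}
=\inf_{U}\limsup_{L\to\infty}\frac{\ln\Omega_L(U)}{V},
\label{sigma}
\end{equation}
where $U$ ranges over the neighborhoods of $\xi$. Further, let $\rho>0$, and let $U_\eta$ be the set of classes with density within $\eta$ of $\rho$. Then
\begin{equation}
\rho\ln w(\rho)\equiv\lim_{\eta\to0}\,\lim_{L\to\infty}\frac{\ln\Omega_L(U_\eta)}{V}
\label{wdef}
\end{equation}
exists, the inner limit existing for all but countably many $\eta\in(0,\rho)$. Both quantities are finite and nonnegative, or else equal to $-\infty$ when there are no such valleys.
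\end{theorem}

Next we give a valley of class $\xi$ the weight $e^{-Na(\xi)}$. The choice $a=0$ counts all valleys equally, and taking $a$ to be the harmonic free energy per atom over $k_BT$ gives thermal weights. The latter is singular at $\Theta_0=0$, so we allow a floor $\theta\ge0$ on $\Theta_0$; for counting, one may take $\theta=0$. Let $\mathcal K$ be the set of classes with density $\rho$ and $\Theta_0\ge\theta$. Let $Z_{L,\eta}$ be the total weight of the regular valleys with $|N/V-\rho|<\eta$ and $\Theta_0>\theta-\eta$.

\begin{theorem}
\label{dom}
Suppose $a$ is continuous on a neighborhood of $\mathcal K$, and $\sigma$ is finite somewhere on $\mathcal K$.

{\rm (a)} With either the upper or the lower limit in $L$,
\begin{equation}
\lim_{\eta\to0}\,\lim_{L\to\infty}\frac{\ln Z_{L,\eta}}{V}
=\max_{\xi\in\mathcal K}\,[\sigma(\xi)-\rho\,a(\xi)].
\label{max}
\end{equation}

{\rm (b)} If the maximum is attained at just one class, then for every neighborhood $U$ of that class there is a $c>0$ such that, for small $\eta$ and large $L$, the valleys outside $U$ carry at most a fraction $e^{-cV}$ of the weight.

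{\rm (c)} Add $\sum_ks_k\xi_k$ to $a$, with the $s_k$ drawn independently and uniformly from intervals about zero small enough that the series converges uniformly. Then with probability one the maximum is attained at just one class.
\end{theorem}

Part (b) is the random valley hypothesis, and part (c) says that it holds generically. Both theorems follow from a statement relating cells of different sizes.

\begin{theorem}
\label{glue}
There are constants $L_0$ and $C$ with the following property. Let $L\ge L_0$, and let $\mathcal A$ be a nonempty set of regular valleys of side $L$, all with $N$ atoms. Then for every sufficiently large $L'$ there is a set $\mathcal A'$ of regular valleys of side $L'$ with
\begin{equation}
\frac{\ln|\mathcal A'|}{L'^3}\ge\frac{\ln|\mathcal A|}{L^3}-CL^{-1/20}.
\label{gluing}
\end{equation}
Their density tends to $N/L^3$ as $L'\to\infty$. For each $k$, the values of $\xi_k$ on $\mathcal A'$ lie within a distance $o(1)$ of the interval spanned by its values on $\mathcal A$. Here $o(1)$ tends to zero as $L\to\infty$, uniformly as long as $N/L^3$ stays away from zero.
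\end{theorem}

\section{Verifying the picture}
\label{verify}

The plan is to select a large subset of $\mathcal A$ whose members look almost the same from outside, both in the positions of their outer atoms and in their linear response. Any stack of such cells is stable and almost in equilibrium. We then remove the remaining forces, one length scale at a time.

Sorting patterns by their boundaries is a familiar device for lattice models \cite{Fried}. Our treatment of the linear response draws on the polynomial approximation of inverse matrices by Demko, Moss, and Smith \cite{DMS}. It also draws on the observation of Bebendorf and Hackbusch \cite{BH} that an elliptic Green's function between separated regions has nearly low rank.

\subsection{Preliminaries}

Below, $C$ and $c$ are positive constants. In the proof of Theorem \ref{glue} they depend only on $r_0$, on bounds for $\phi$, $\phi'$, $\phi''$ and the Lipschitz constant of $\phi''$ on $r\ge r_0/2$, and on the property $\xi_k$ when one is being discussed. We take $L$ large enough that each constant or power of $L$ that appears is much smaller than $1/\mu$. The norm $\|\cdot\|$ is the Euclidean norm or the corresponding operator norm. We need four elementary facts.

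(1) Each atom has a bounded number of neighbors, so the eigenvalues of $H$ are bounded by a constant $\Lambda$. Suppose every separation vector of length less than 2 changes by at most a small amount $s$, and no other pair comes within range. Then each force changes by at most $Cs$, and $H[u]$ changes by at most
\begin{equation}
Cs\sum_{|x-y|<2}|u_x-u_y|^2 .
\label{pert}
\end{equation}
In particular, each eigenvalue moves by at most $Cs$.

(2) In a periodic configuration, an inequality such as (R2) also holds, per period, for periodic $u$. To see this, set $u$ to zero outside a large cube and divide by the volume of the cube.

(3) Consequently a regular valley has $\lambda\ge\mu$ for all nonzero modes. By (1), the potential is strictly convex, apart from translations, as long as no atom moves by more than $c\mu$. The atoms of two distinct regular valleys therefore cannot be matched with all displacements below $c\mu$.

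(4) The number of regular valleys is at most $e^{CV}$, where now $C$ also depends on the number and degrees of the pieces of $\phi$. Put one atom at the origin, and divide the cell into at most $CV$ boxes of diameter less than $r_0$. Choose which boxes are occupied, and choose the piece of $\phi$ that applies to each pair of nearby occupied boxes. There are at most $e^{CV}$ choices. For each choice, add the distances of these pairs as unknowns, with the equations $r_{xy}^2=|x-y|^2$, and clear denominators in the force balance of the other $N-1$ atoms. This gives at most $CV$ polynomial equations of bounded degree in equally many unknowns. Every valley is a nondegenerate solution of one such system. By B\'ezout's theorem, the number of isolated solutions is at most the product of the degrees. This is the only use of the assumption that $\phi$ is piecewise rational.

\subsection{Tiles}

Choose a representative of each valley in $\mathcal A$ in the cell $[0,L)^3$. The {\em inset} of an atom is its distance from the nearest face of the cell. Set
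\begin{equation}
h=L^{9/10},\qquad t=L^{-5/3},\qquad \delta=\mu^{13},
\end{equation}
and call the atoms of inset less than $h$ the {\em frame}.

Divide the cell into cubes of diameter at most $\delta$, and sort the valleys according to which cubes their frames occupy. A frame has at most $CL^2h$ atoms, so the number of groups is at most
\begin{equation}
(CL^3/\delta^3)^{CL^2h}\le\exp(CL^{59/20}).
\label{frames}
\end{equation}
Keep the largest group, and replace the frame of each member by the frame of one chosen member. This moves no atom by more than $\delta$. We call the resulting cells {\em tiles}. All tiles have exactly the same frame.

Let $D_*[u]$ be the sum of $|u_x-u_y|^2$ over pairs in the same cell or in touching cells. By (R2), (R3), and fact (1), the periodic repetition of one tile has these properties:

(1) Every force is at most $C\delta$.

(2) $H[u]\ge\frac12\mu D_*[u]$.

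(3) The dynamical matrix of one period has at most $p$ eigenvalues below $t/2$, where $p\le tL^{31/10}+3=L^{43/30}+3$.

Call the atoms of inset less than 1 the {\em border}, and the others the {\em interior}. An interior atom interacts only with atoms of its own cell. The border is not empty, since otherwise translating one cell would cost no energy, contrary to (2).

Let $H_A^I$ be the interior block of the dynamical matrix of tile $A$, and let $G_A$ be its inverse. Applying (2) to displacements confined to one interior gives $H_A^I\ge\mu/2$. The border couples only to interior atoms of inset less than 2. Let $\chi_{\rm out}$ project onto those atoms. The interior then influences the border, to linear order, only through
\begin{equation}
\Gamma_A=\chi_{\rm out}\,G_A\,\chi_{\rm out}.
\end{equation}
This matrix can have of order $L^4$ entries, too many to sort directly against an entropy of order $L^3$. But only a few modes can carry a disturbance across the frame.

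\begin{lemma}
\label{response}
There is a set $\mathcal T$ of tiles with $|\mathcal T|\ge|\mathcal A|\exp(-CL^{59/20})$ such that $\|\Gamma_A-\Gamma_{A'}\|\le C\delta/\mu^2$ for all $A,A'\in\mathcal T$.
\end{lemma}

\begin{proof}
Split the interior into the shell $S$, with inset in $[1,h-1)$, and the remainder $Q$. Shell atoms interact only with frame atoms, so the block $H^S$ and its inverse $G_S$ are common to all tiles. The coupling block $W_A=(H_A^I)_{QS}$ involves only shell atoms of inset at least $h-2$. Let $\chi_{\rm in}$ project onto those. Block inversion gives
\begin{equation}
\Gamma_A=\chi_{\rm out}G_S\chi_{\rm out}+Y^{T}X_AY,
\label{block}
\end{equation}
where
\begin{equation}
Y=\chi_{\rm in}G_S\chi_{\rm out},\qquad X_A=W_A^{T}(G_A)_{QQ}W_A .
\end{equation}
Both $\|Y\|$ and $\|X_A\|$ are at most $C/\mu$, and only $X_A$ depends on the tile.

Take the Chebyshev polynomial of degree $\lfloor h\rfloor-4$ for the interval $[t/2,\Lambda]$, normalize it to equal 1 at $\lambda=0$, and write it as $1-\lambda q(\lambda)$. On that interval,
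\begin{equation}
|1/\lambda-q(\lambda)|\le(C/t)\exp(-ch\sqrt t\,)=(C/t)\exp(-cL^{1/15})\le\delta .
\label{cheb}
\end{equation}
Each factor of $H^S$ connects atoms less than a unit distance apart, and $q$ has degree at most $h-5$. Hence $\chi_{\rm in}q(H^S)\chi_{\rm out}=0$, and
\begin{equation}
Y=\chi_{\rm in}\,[G_S-q(H^S)]\,\chi_{\rm out}.
\end{equation}
By eigenvalue interlacing, $H^S$ has at most $p$ eigenvalues below $t/2$. Their modes contribute a matrix of rank at most $p$ to $Y$. The remaining modes contribute a matrix of norm at most $\delta$, by Equation (\ref{cheb}). So there is an orthogonal projector $\Pi$ of rank at most $p$, common to all tiles, with $\|(1-\Pi)Y\|\le\delta$.

Replacing $X_A$ by $\Pi X_A\Pi$ in Equation (\ref{block}) makes an error of at most $C\delta/\mu^2$. Sort the tiles by the entries of $\Pi X_A\Pi$, in a fixed orthonormal basis of the range of $\Pi$, to precision $\delta/p$. The number of groups is at most
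\begin{equation}
(Cp/\mu\delta)^{p^2}\le\exp(CL^{43/15+1/20})\le\exp(CL^{59/20}).
\end{equation}
Within a group, the matrices $\Pi X_A\Pi$ differ by at most $\delta$ in norm. Let $\mathcal T$ be the largest group. The loss from Equation (\ref{frames}) is of the same order.
\end{proof}

\subsection{Stability}

A {\em mosaic} is formed by placing an arbitrary tile $A(j)\in\mathcal T$ in each cell $j$ of the cubic lattice of spacing $L$. We will {\em deform} mosaics by dilating them by a factor $1+\epsilon$, with $0\le\epsilon\le\delta$, and then moving each atom by at most $\mu^5$. Atoms keep their original cell and border labels.

For a displacement field $u$, let $\bar u_j$ be its mean over the border of cell $j$, and define
\begin{equation}
E[u]=\sum_j\sum_{x\in j}|u_x-\bar u_j|^2+\sum_{j,j'\ {\rm touching}}|\bar u_j-\bar u_{j'}|^2 .
\end{equation}

\begin{lemma}
\label{stable}
Every deformed mosaic satisfies $H[u]\ge\mu^4E[u]$ for finitely supported $u$. If it is periodic with $n$ cells on a side, then its dynamical matrix has exactly three zero modes, and the other eigenvalues obey
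\begin{equation}
\lambda\ge\frac{\mu^5}{n^2},\qquad {\sum}'\frac1\lambda\le\frac{CL^3n^3}{\mu^5}.
\label{modes}
\end{equation}
\end{lemma}

\begin{proof}
Begin with an undeformed mosaic. Let $v$ equal $u$ on all borders and minimize $H$ over all interiors. Then
\begin{equation}
H[u]=H[v]+H[u-v]\ge H[v]+\tfrac12\mu\|u-v\|^2 .
\label{split}
\end{equation}
Write $u_j$ for the values of $u$ on the border of cell $j$, and $J$ for the matrix coupling border to interior. Explicitly,
\begin{equation}
H[v]=H^B[u]-\sum_j(Ju_j)\cdot\Gamma_{A(j)}\,Ju_j ,
\label{schur}
\end{equation}
where $H^B$ is the block of $H$ on all border atoms. Both $H^B$ and $J$ are the same for every mosaic.

Compare this with the repetition of a single tile $A_0$. For that mosaic, property (2) shows that Equation (\ref{schur}) is at least $\frac12\mu D_B$, where $D_B$ is the part of $D_*[u]$ involving only border atoms.

The $j$th term in the difference between the two expressions is a difference of two minimized energies, namely those of the bonds touching the interior of cell $j$. Neither energy changes when a constant vector is subtracted from $u_j$. By Lemma \ref{response}, the term is therefore at most $C\delta\mu^{-2}\|u_j-\bar u_j\|^2$ in magnitude. Since
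\begin{equation}
\sum_j\|u_j-\bar u_j\|^2+\sum_{j,j'\ {\rm touching}}|\bar u_j-\bar u_{j'}|^2\le D_B ,
\end{equation}
we obtain $H[v]\ge\frac14\mu D_B$ for every mosaic.

In the interior of cell $j$ we have $v-\bar u_j=-G_{A(j)}J(u_j-\bar u_j)$, whose norm is at most $(C/\mu)\|u_j-\bar u_j\|$. With Equation (\ref{split}), this gives
\begin{equation}
E[u]\le2\|u-v\|^2+C\mu^{-2}D_B\le C\mu^{-3}H[u].
\end{equation}
By Equation (\ref{pert}), a deformation changes $H[u]$ by at most $C\mu^5L^3E[u]$. This proves the first claim.

Now let $u$ be periodic, so that $\bar u_j$ has wave vectors $k\in(2\pi/n)\mathbb Z^3$ in the Brillouin zone. Take $0<\kappa\le1$. If the Fourier components of $\bar u$ with $|k|\le\kappa$ all vanish, then $\|u\|^2\le CL^3\kappa^{-2}E[u]$, and so $H[u]\ge\mu^5\kappa^2\|u\|^2$. This requirement imposes at most $3+C\kappa^3n^3$ linear conditions, and only three when $\kappa=1/n$.

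By the min-max principle, at most $C\kappa^3n^3$ eigenvalues other than the translations lie below $\mu^5\kappa^2$, and none lies below $\mu^5/n^2$. Integrating this bound shows that the eigenvalues below $\mu^5$ contribute at most $Cn^3/\mu^5$ to $\sum'1/\lambda$. The others contribute at most $3Nn^3/\mu^5$.
\end{proof}

\subsection{Force balance}

Every atom of a mosaic has the same neighbors as it does in the repetition of its own tile, so its force is at most $C\delta$. However small $\delta$ is, the strains caused by these forces could accumulate in a sufficiently large mosaic. We prevent this by sorting again at a rapidly increasing sequence of scales.

The basic step is the following. Consider a deformed mosaic of period $n$ whose atoms have been moved by at most $\mu^5/2$ and feel forces of at most $f$. Put
\begin{equation}
R=f\mu^{-6}n^{7/2},
\label{R}
\end{equation}
and suppose $R\le\mu^5/2$. Lemma \ref{stable} applies throughout the Euclidean ball of radius $R$ in the space of periodic displacements with zero mean. On the surface of this ball, the energy per period exceeds its value at the center by at least
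\begin{equation}
-f\sqrt{Nn^3}\,R+\frac{\mu^5}{2n^2}R^2>0 .
\end{equation}
There is thus a minimum inside the ball. Since the forces sum to zero, all of them vanish there. So an exact valley is reached by moving each atom at most $R$.

Set $n_1=\lceil L\rceil$ and $n_{k+1}=n_k^2$. Given a large $L'$, choose $K$ with $n_K^2\le L'/L<n_K^4$, and redefine
\begin{equation}
n_{K+1}=n\equiv n_K\left\lfloor\frac{L'}{Ln_K}\right\rfloor,\qquad 1+\epsilon=\frac{L'}{nL}.
\end{equation}
Then $n_{k+1}$ is a multiple of $n_k$ and is at most $n_k^4$, for every $k\le K$. Also $0\le\epsilon\le1/n_K$, which is less than $\delta$ for large $L'$. We use this one dilation at every stage.

{\em First stage.} Take all $|\mathcal T|^{n_1^3}$ mosaics of period $n_1$. After dilation their forces are still at most $C\delta$. The basic step turns each into a valley, moving no atom more than $\delta\mu^{-7}$.

{\em From stage $k$ to stage $k+1$.} We have a family of mosaics of period $n_k$, each with a displacement field that makes it a valley. Regard one period as a block. The atoms within distance 2 of the faces of the block, before deformation, are frame atoms and are common to the whole family. Sort the family by the displacements of these atoms, to precision $\delta_k=\delta n_k^{-15}$. The number of groups is at most
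\begin{equation}
\exp\left[C(n_kL)^2(L^{1/20}+\ln n_k)\right].
\label{loss}
\end{equation}
Keep the largest group, and stack its members in all possible ways into periods of $n_{k+1}$ cells on a side. Each block keeps its own displacement field.

An atom now sees its neighbors within $C\delta_k$ of where they would be if its own block were repeated, and in that arrangement its force vanishes. Hence $f\le C\delta_k$. By Equation (\ref{R}), the basic step restores equilibrium with further displacements of at most
\begin{equation}
C\delta n_k^{-15}\mu^{-6}n_k^{14}=C\delta\mu^{-6}/n_k .
\end{equation}

The displacements from all stages add up to at most $2\delta\mu^{-7}=2\mu^6$. This is less than $\mu^5/2$, so every use of the basic step is justified.

At the last stage we have exact valleys of side $L'$. Dividing the exponent in Equation (\ref{loss}) by $n_k^3$ and summing over $k$, we find that the number $\mathcal N$ of surviving mosaics satisfies
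\begin{equation}
\frac{\ln\mathcal N}{n^3}\ge\ln|\mathcal T|-CL^2\sum_k\frac{L^{1/20}+\ln n_k}{n_k}
\ge\ln|\mathcal A|-CL^{59/20}.
\label{survive}
\end{equation}

\subsection{Properties of the new valleys}
\label{props}

Let $\mathcal A'$ be the set of valleys just constructed. Four observations complete the proof of Theorem \ref{glue}.

(1) {\em They are sufficiently numerous.} Mark one border atom, the same in every mosaic. Suppose two mosaics give the same valley with the same atom marked. Then their atoms can be matched to within $C\mu^5$. The common frame atoms must be matched with themselves, and the others stay in their own cells. By fact (3), the two mosaics have the same tile in every cell. Each valley therefore arises from at most $Nn^3$ mosaics. Since $\epsilon\to0$ and $\ln(Nn^3)/n^3\to0$ as $L'\to\infty$, Equation (\ref{survive}) implies Equation (\ref{gluing}).

(2) {\em They are regular.} All distances are at least $r_0+1/L-C\mu^5$, which exceeds $r_0+1/L'$ for large $L'$. Equation (\ref{modes}) gives $\sum'1/\lambda\le C\mu^{-5}L'^3$, and $\mu$ is fixed as $L'$ grows, so (R3) holds.

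For (R2), join any two atoms within distance $4L'$ by a chain of at most $Cn$ touching cells. Then $|u_x-u_y|^2$ is at most $Cn$ times the sum of the terms of $E[u]$ along the chain. Each term is used by at most $C(Nn^3)^2$ pairs. So the form $D$ for side $L'$ is at most $CN^2n^7E$. By Lemma \ref{stable}, (R2) holds for large $L'$, even with margin $L'^{-8}$.

(3) {\em Local properties are inherited.} The density is $N/[(1+\epsilon)L]^3$. Out to distance $h$, each atom of a mosaic has the same surroundings as in the repetition of its own tile. The depth per atom, and each of the averages that define the distribution functions, therefore differ by at most $C\mu^5$ from the mean of their values in the constituent valleys.

(4) {\em Spectral properties are inherited.} Let $f(\lambda)$ be $\lambda^k$ or $\ln\lambda$; both are increasing. Delete from $H$ the $b$ rows and columns belonging to border atoms, where $3n^3\le b\le CL^2n^3$. The remaining eigenvalues $\lambda_i^I$ are at least $\mu/4$, and they interlace with the original ones: $\lambda_i\le\lambda_i^I\le\lambda_{i+b}$. It follows that
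\begin{equation}
\Bigl|{\sum}'f(\lambda)-\sum_if(\lambda_i^I)\Bigr|
\le Cb+C\ln\frac1\mu+\sum_{i=4}^{b}\ln\Bigl(1+\frac1{\lambda_i}\Bigr)
\le Cb\ln\frac1\mu .
\end{equation}
The last step uses the concavity of the logarithm and Equation (\ref{modes}). The same estimate holds for each constituent valley, with $n=1$ and with (R3) in place of Equation (\ref{modes}).

The interior matrix of the new valley consists of one block per cell. Each block is within $C\mu^5$ of the interior block of the corresponding constituent, so its sum of $f$ differs from that of the constituent's block by at most $CN\mu^4$. Altogether $\sum'f(\lambda)$ is additive over the cells, with an error of at most $CL^{2+1/20}$ per cell. This is $o(N)$ when $N/L^3$ stays away from zero. The moments and $\ln\Theta_0$ are therefore inherited with error $o(1)$, and so is the bounded quantity $\Theta_0$. \hfill$\square$

\subsection{Counting the valleys}

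We can now prove Theorem \ref{count}. Let $U$ be a neighborhood of $\xi$. Choose a smaller basic neighborhood $U'$, with the density bounded away from zero, whose defining intervals can be slightly enlarged without leaving $U$.

Take a sequence of sides $L$ along which $V^{-1}\ln\Omega_L(U')$ approaches its upper limit. There are at most $CV$ possible values of $N$, so one value accounts for at least a fraction $1/CV$ of these valleys. Apply Theorem \ref{glue} to them. For large $L$ the new valleys lie in $U$, and they exist for {\em every} large $L'$. Letting first $L'$ and then $L$ tend to infinity, we find
\begin{equation}
\liminf_{L\to\infty}\frac{\ln\Omega_L(U)}{V}\ge\limsup_{L\to\infty}\frac{\ln\Omega_L(U')}{V}.
\label{key}
\end{equation}
Taking the infimum over $U$ gives Equation (\ref{sigma}).

The same argument applies to $U=U_\eta$ and $U'=U_{\eta'}$ whenever $\eta'<\eta<\rho$. The upper limit is monotone in $\eta$, so by Equation (\ref{key}) it equals the lower limit except at its countably many discontinuities. Monotonicity also gives the limit $\eta\to0$. Finiteness follows from fact (4), and the remaining alternative follows because the counts are integers. \hfill$\square$

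Two consequences deserve mention. First, the new valleys satisfy much stronger conditions than the old. We could replace $\mu$ by $L^{-8}$ in (R2), and $L^{31/10}$ by $V\ln L$ in (R3), without changing $\sigma$ or $w$.

Second, one finite cell bounds the infinite system. If a cell with $L\ge L_0$ has $\Omega$ regular valleys of $N$ atoms, then at $\rho=N/L^3$,
\begin{equation}
\rho\ln w(\rho)\ge L^{-3}\ln\Omega-CL^{-1/20}.
\label{finite}
\end{equation}

\subsection{An example}

To see that $w$ can exceed 1, suppose $\phi'(d)=0$ and $\phi''(d)>0$ at some $d>r_0$, and suppose $\phi$ vanishes beyond $1.4d\le1$. Take the fcc lattice with nearest neighbor distance $d$, select a sparse cubic superlattice of sites, and remove the atoms from any subset of these sites. All forces vanish, and $H[u]$ is $\phi''(d)$ times the sum of the squared extensions of the remaining bonds.

The fcc lattice divides space into tetrahedra and octahedra, each infinitesimally rigid \cite{Dehn}. Those near a vacancy that do not have it as a vertex are connected through faces, so they form a rigid framework containing its twelve neighbors. Assign to the vacant site the displacement of the rigid motion that best fits this framework. The extensions of the twelve missing bonds are then bounded by a constant times those in the framework.

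The perfect nearest-neighbor fcc lattice has stable phonons \cite{Born}, meaning that the sum of its squared bond extensions is at least $c\sum_{\rm bonds}|u_x-u_y|^2$. Hence $H[u]$ obeys the same bound, with a smaller $c$ independent of the vacancy pattern. The Fourier argument of Lemma \ref{stable} and the chain argument of Subsection \ref{props} now show that all these structures are regular for large commensurate $L$. Their entropy of mixing gives $w(\rho)>1$ on an interval of densities.

The conclusion survives small changes in $\phi$, including the addition of a weak tail out to $r=1$. Fix an $L$ for which the right side of Equation (\ref{finite}) is at least half its first term. The finitely many valleys involved satisfy (R1)--(R3) with room to spare. They therefore persist under any sufficiently small change in $\phi$, measured by its first two derivatives and the Lipschitz constant of $\phi''$. Equation (\ref{finite}) then gives $w>1$ for the new potential at that density.

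\section{Equilibrium statistical mechanics}
\label{eq}

\subsection{The dominant class}

With Theorem \ref{count} in hand, Theorem \ref{dom} follows by the standard methods of \cite{Ruelle,Lanford}. By its definition $\sigma$ is upper semicontinuous, so the maximum in Equation (\ref{max}) is attained on the compact set $\mathcal K$.

For any $\eta>0$, the valleys in a small neighborhood of a maximizing class are included in $Z_{L,\eta}$. The first expression in Equation (\ref{sigma}) therefore shows that $\liminf V^{-1}\ln Z_{L,\eta}$ is at least the maximum.

For the upper bound, let $U$ be an open set, possibly empty. Cover $\mathcal K\setminus U$ by finitely many neighborhoods of its points. Choose each so small that $(N/V)a$ is nearly constant on it, and that the upper growth rate of its count barely exceeds $\sigma$ at its center. Where $\sigma=-\infty$, choose a neighborhood that is empty of valleys for large $L$. By compactness, these neighborhoods contain all the valleys of $Z_{L,\eta}$ outside $U$ once $\eta$ is small. The growth rate of the weight of those valleys is thus at most
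\begin{equation}
\max_{\xi\in\mathcal K\setminus U}[\sigma(\xi)-\rho\,a(\xi)],
\end{equation}
up to an arbitrarily small error. Taking $U$ empty proves (a). If $U$ contains the only maximizer, this quantity is strictly less than the full maximum, which proves (b).

For (c), hold all the $s_i$ fixed except $s_k$. The maximum is a finite convex function of $s_k$, and each maximizing class supplies a supporting line of slope $-\rho\xi_k$. A convex function has a unique supporting line except at countably many points. By Fubini's theorem, with probability one all maximizers have the same $\xi_k$. There are countably many $k$, so with probability one they are the same class. \hfill$\square$

Taking $a=0$ and $\theta=0$ shows that $\rho\ln w(\rho)$ is the maximum of $\sigma$ over classes of density $\rho$. Even without any change of weights, then, there is a single class whose members number $w^N$ to exponential accuracy.

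\subsection{The partition function}

Following \cite{CW}, extend each valley harmonically and omit the motion of the center of mass. With $\beta=1/k_BT$, one valley contributes
\begin{equation}
e^{-\beta\Phi_0}\,{\prod}'\,[2\sinh(\beta\hbar\omega/2)]^{-1}.
\end{equation}
Take any floor $\theta>0$. Up to a bounded factor, this contribution is $e^{-Na}$ with
\begin{equation}
a=\frac{\beta\Phi_0}{N}+3\ln\frac{\Theta_0}{T}+3\left\langle\ln\frac{\sinh z}{z}\right\rangle,
\qquad z=\frac{\beta\hbar\omega}{2}.
\label{a}
\end{equation}
The last term is a continuous function of the class, since it can be approximated uniformly by combinations of moments. So Theorem \ref{dom} applies.

Let $\xi_*$ be any maximizing class, and put $\ln w_*=\sigma(\xi_*)/\rho$. In the thermodynamic limit, the free energy of the sum over {\em all} regular valleys above the floor is
\begin{equation}
\frac FN=\frac{\Phi_0}{N}-k_BT\ln w_*
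+3k_BT\left\langle\ln\left[2\sinh(\beta\hbar\omega/2)\right]\right\rangle,
\label{F}
\end{equation}
where the depth and spectrum are those of $\xi_*$. This is the form proposed in \cite{W97,CW}, obtained here without assuming that the valleys are alike. It holds at every temperature, whether or not there is a tie.

\subsection{Thermodynamic state functions}

Equation (\ref{F}) differs from the original proposal in one respect: the class $\xi_*$, and with it $w_*\le w$, may depend on temperature. In the classical limit we can say more. The last term of Equation (\ref{a}) is then absent, and
\begin{equation}
-\frac{\beta F}{N}-3\ln T=\max_{\xi\in\mathcal K}
\left[\frac{\sigma}{\rho}-3\ln\Theta_0-\frac{\beta\Phi_0}{N}\right].
\end{equation}
The right side is convex in $\beta$, and each maximizer supplies a supporting line of slope $-\Phi_0/N$. Therefore, {\em with no change of weights}, all maximizers have the same depth at all but countably many temperatures. At those temperatures where the depth is unique, the internal energy is
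\begin{equation}
U=\Phi_0(T)+3Nk_BT ,
\end{equation}
and by convexity $\Phi_0(T)$ is nondecreasing.

A graph of mean potential energy against mean kinetic energy thus has slope at least one in the harmonic theory. The slope is exactly one over a range of temperatures if and only if the depth is constant there. Such a dependence of depth on temperature is familiar from simulations of glass formers \cite{SDS,SKT}. It has the same sign as the excess slope in sodium noted in \cite{CW}, although we have not shown that it accounts for that excess.

\section{Outlook}
\label{outlook}

\subsection{What has been established}

For regular valleys of a finite-range pair potential, three parts of the picture now follow from the Hamiltonian:
\begin{enumerate}
\item The growth rate $w$ exists at every density, and so does the configurational entropy of every class.
\item The harmonic partition function is that of one valley multiplied by the number of valleys in its class.
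\item Apart from nongeneric ties, all but an exponentially small part of the weight belongs to valleys with the same depth, spectrum, and radial and angular distribution functions.
\end{enumerate}
The valleys are exact minima of the unaltered potential, with the periodic boundary conditions used in simulations.

\subsection{Further developments}

Several limitations should be kept in mind. We count only regular valleys, and we have not proved that a quench usually ends in one. The number of atoms is allowed to vary in a window of densities that shrinks after the thermodynamic limit is taken. Potentials with untruncated tails are not covered.

We have also not excluded a tie for a particular potential at exactly $a=0$, or at one specified temperature. Some exception is to be expected for thermal weights, since a first-order transition between crystal and liquid is just such a tie.

The theorems do not determine the structure of the dominant class or the value of $w$. In particular, they do not show that $\ln w$ is near the value 0.8 inferred from melting data, and we have proved $w>1$ only for narrow potential wells and their small perturbations. Equation (\ref{finite}) bounds $w$ from below in principle, but its constants are far too large for numerical use. A better gluing estimate would be valuable.

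Finally, anharmonicity, the boundaries between valleys, and the dynamics of transits lie outside this work. In the theory of \cite{CW} they are corrections to a leading term built from a single class of valleys. The results above supply a derivation of that leading term.

\end{document}
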